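\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rema}[thm]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\tr}{\mathrm{t}}
\newcommand{\wt}{\widetilde}

\title[Frobenius structures on quantum KZ equations]{Frobenius structures on quantum affine Knizhnik-Zamolodchikov equations for arbitrary root systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that Cherednik's quantum affine Knizhnik-Zamolodchikov (KZ) equations for a reduced irreducible root system are $p$-adically equivalent to their pullback under $(z,q)\mapsto(z^p,q^p)$. The equivalence is integral and overconvergent, and its constant term is an explicit product of $p$-adic $q$-gamma functions. This extends a phenomenon found by Smirnov for basic hypergeometric equations in one variable. At $q=1$ we obtain a Frobenius structure on the affine KZ connection, and in particular on the quantum connection of every Springer resolution. The proof is based on the bispectral quantum KZ equations.
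\end{abstract}

\maketitle

\section{Introduction}

Smirnov \cite{Sm} discovered that the basic hypergeometric equation governing the quantum K-theory of $T^*\mathbb{P}^{n-1}$ has a $p$-adic symmetry $(z,q)\mapsto(z^p,q^p)$. He expressed the constant term of the intertwining matrix through Koblitz's $p$-adic $q$-gamma function \cite{Ko}. For $q\to1$ this gives Dwork's Frobenius structure on the hypergeometric equation (see \cite{D2,Ke}). It raises the problem of whether the quantum difference equations of other symplectic resolutions, which involve several variables, have the same symmetry. For quantum connections of monotone symplectic manifolds, an overconvergent Frobenius structure whose constant term is the $p$-adic Gamma class was conjectured by Bai, Pomerleano and Seidel \cite{BPS}. See \cite{BLP} for Calabi-Yau threefolds.

Here we solve the problem for Cherednik's quantum affine Knizhnik-Zamolodchikov (qKZ) equations \cite{C1}, for all reduced root systems. Their limit at $q=1$ includes the quantum connection of the Springer resolution $T^*(G/B)$ \cite{BMO}. In type $A$ their scalar form is the Macdonald system, which governs the quantum K-theory of $T^*(G/B)$ \cite{KZ}.

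We describe the result. The qKZ equations have connection matrices $C_\lambda(z;q)$, indexed by a lattice. These are rational in $z=(z_1,\ldots,z_N)$ and take values in an affine Hecke algebra with parameters $k_\alpha$. They have a normalized power series solution $\Psi(z;q)=1+O(z)$. Let $p$ be an odd prime and $|q-1|_p<1$. Take $k_\alpha^2=q_\alpha^{p\kappa_\alpha}$ and the principal series module with central character $q^{p\ell}$, where $\kappa$ and $\ell$ are $p$-adically integral. Let $\Lambda$ be the function of Bernstein's commuting elements $Y^\lambda$ whose value at $q^{p\ell}$ is
\begin{equation}\label{gamma}
\prod_{\alpha\in R_+}q_\alpha^{-p(p-1)\kappa_\alpha\ell_\alpha/2}\,
\frac{\Gamma_{p,q_\alpha}(p\ell_\alpha+p\kappa_\alpha)}{\Gamma_{p,q_\alpha}(p\ell_\alpha)},
\qquad \ell_\alpha=\langle\ell,\alpha^\vee\rangle .
\end{equation}
Then $U(z)=\Psi(z;q)\Lambda\Psi(z^p;q^p)^{-1}$ formally satisfies
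\begin{equation}\label{frob}
C_\lambda(z;q)\,U(q^{-\lambda}z)=U(z)\,C_\lambda(z^p;q^p).
\end{equation}
The series $\Psi$ has poles at a $p$-adically dense set of $\ell$. Our main result, Theorem \ref{main}, says that $U$ and $U^{-1}$ nevertheless have integral coefficients. Moreover they extend analytically to a strict neighbourhood of the set where $|z_i|\le1$ and $|1-z^\alpha|=1$ for all positive roots $\alpha$. The theorem holds in a completion of the Hecke algebra over $\Z_p[[q-1]]$, so it covers $q=1$, roots of unity of $p$-power order, and resonant $\ell$. When no $\kappa_\alpha$ is an integer, it also shows that \eqref{gamma} is forced up to a central factor.

The key idea is taken from van Meer \cite{vM} and van Meer and Stokman \cite{MS}. Cherednik's duality shows that $\Psi$ solves a second system of qKZ equations, acting on the central character. We use this second system in three ways. It gives the residues of $\Psi$, and these cancel in $U$ because of the functional equation of \eqref{gamma}. It shows that $U$ is rational in $z$, of degree $O(|\kappa|)$, when the $\kappa_\alpha$ are nonnegative integers. Finally, it controls the small divisors of $\Psi$, which implies that $U$ is locally analytic in $\kappa$. The Mahler expansion in $\kappa$ then gives overconvergence.

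Several ingredients have precedents. The dual equations and the self-duality of $\Psi$ (Proposition \ref{dual} and Theorem \ref{selfdual}) are formal versions of results of \cite{MS,vM}, extended to the untwisted case in \cite{St}. Termination at integer multiplicities and the accompanying residue conditions are, in scalar form, Chalykh's theory of Baker-Akhiezer functions \cite{Ch}; see also \cite{St}. We prove the versions that we need. Combining contiguity with $p$-adic continuity in the parameters is Dwork's Boyarsky principle \cite{D1}. Frobenius structures on $q$-difference modules in one variable were studied in \cite{AD}.

In several variables, the closest results that we know concern reduction modulo $p$ or at a root of unity. Etingof and Varchenko \cite{EV} used shift operators to find the spectrum of the $p$-curvature. Lee \cite{L} related the $p$-curvature of the Springer resolution to quantum Steenrod operations. Koroteev and Smirnov \cite{KS} proved, for Nakajima varieties, that a different ratio of fundamental solutions has no pole at the primitive $p$-th roots of unity. These results do not give $p$-adic analytic continuation in $z$.

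We do not treat $p=2$, the twisted system $G_2$ at $p=3$, or the nonreduced system $C^\vee C$. The family $T^*(G/B)$ meets Smirnov's family in $T^*\mathbb{P}^1$, and we make no claim about general Nakajima varieties.

Section \ref{secnot} fixes notation and Section \ref{secbi} sets up the two systems. Section \ref{secsol} contains the algebraic properties of $\Psi$. The main theorem is proved in Section \ref{secfrob} and specialized in Section \ref{secapp}.

\subsection*{Conventions}
We put $\N=\{0,1,2,\ldots\}$. For $n<0$, the product $\prod_{j=1}^nf_j$ means $\prod_{j=n+1}^0f_j^{-1}$. Coefficients of Hecke algebra elements that are functions of $Y$ are always written on the right.

\section{Notations}\label{secnot}

\subsection{Root data}
Let $R$ be a reduced irreducible root system of rank $N$ whose short roots have squared length $2$. If there is one root length, all roots count as short. Let $\alpha_1,\ldots,\alpha_N$ be the simple roots, $R_+$ the positive roots and $W_0$ the Weyl group. We fix one of two choices:
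\[
\nu_\alpha=1\quad\text{(untwisted case)},\qquad
\nu_\alpha=\|\alpha\|^2/2\quad\text{(twisted case)}.
\]
These are the cases (1.4.1) and (1.4.2) of \cite{M}. The vectors $\alpha'=\nu_\alpha\alpha^\vee$ form a root system $R'$. Exchanging $R$ and $R'$ gives the \emph{dual datum}.

Write $Q,Q'$ for the root lattices, $Q_+,Q'_+$ for their positive cones, and $L,L'$ for the weight lattices of $R,R'$. Then $\langle L',\alpha\rangle=\nu_\alpha\Z$. Define $\theta\in R$ by requiring $\theta'$ to be the highest short root of $R'$.

Let $K$ be a field of characteristic zero and let $q\in K^\times$ not be a root of unity. Put $q_\alpha=q^{\nu_\alpha}$. We assume that $K$ contains a root of $q$ giving a meaning to $q^{\langle L,L'\rangle}$; this root will not occur in the final formulas. Fix a $W_0$-invariant family $k_\alpha\in K^\times$ and set
\[
b_\alpha(x)=\frac{k_\alpha-k_\alpha^{-1}}{1-x},\qquad
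c_\alpha(x)=\frac{k_\alpha^{-1}-k_\alpha x}{1-x}.
\]
On $k$, $b$ and $c$, a subscript $i\geq1$ stands for $\alpha_i$ and the subscript $0$ for $\theta$.

\subsection{Hecke algebras}
The facts recalled here are in \cite[Chapters 2--4]{M}. The group $W=W_0\ltimes L'$ acts on $K[X]=\bigoplus_{\mu\in L}KX^\mu$, with translations acting by $\tr(\lambda)X^\mu=q^{-\langle\lambda,\mu\rangle}X^\mu$. Its simple reflections are $s_1,\ldots,s_N$ and $s_0=\tr(\theta')s_\theta$. Put $x_i=X^{\alpha_i}$ for $i\geq1$ and $x_0=qX^{-\theta}$.

The affine Hecke algebra $H\subset K(X)\rtimes W$ is generated by the elements $\omega\in W$ of length zero and by
\[
T_i=c_i(x_i)s_i+b_i(x_i),\qquad 0\le i\le N.
\]
We have $(T_i-k_i)(T_i+k_i^{-1})=0$. Let $T_w$ ($w\in W$) be the standard basis and $H_0$ the span of the $T_w$ with $w\in W_0$. There are commuting elements $Y^\lambda$ ($\lambda\in L'$), with $Y^\lambda=T_{\tr(\lambda)}$ for dominant $\lambda$. They satisfy $H=H_0\otimes K[Y]$ and
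\begin{equation}\label{lusztig}
fT_i=T_i\,s_i(f)+b_i(Y^{-\alpha_i'})(f-s_i(f)),\qquad f\in K[Y],\ 1\le i\le N.
\end{equation}
The same relations make $\cH=H_0\otimes K(Y)$ an algebra, which does not depend on $q$. We view it as a right $K(Y)$-vector space. Left multiplication by $f\in K(Y)$ is triangular in the basis $T_w$, with diagonal entries $w^{-1}(f)$.

The double affine Hecke algebra is $\mathbb{H}=K[X]\otimes H_0\otimes K[Y]$, and $K(X)\rtimes W=K(X)\otimes H$. Let $\lambda$ be dominant, with reduced expression $\tr(\lambda)=s_{i_1}\cdots s_{i_r}\omega$. Then
\begin{equation}\label{translation}
\tr(\lambda)=\prod_{n=1}^r c_{i_n}(x^{(n)})^{-1}\bigl(T_{i_n}-b_{i_n}(x^{(n)})\bigr)\cdot\omega,
\qquad x^{(n)}=s_{i_1}\cdots s_{i_{n-1}}(x_{i_n}),
\end{equation}
where the ordered product is taken in the tensor product algebra $K(X)\otimes H$. The $x^{(n)}$ are the monomials $q_\alpha^jX^{-\alpha}$ with $\alpha\in R_+$ and $1\le j\le\langle\lambda,\alpha\rangle/\nu_\alpha$.

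\begin{lem}\label{triangular}
Let $\lambda\in Q'$ be dominant, $v\le\tr(\lambda)$ in the Bruhat order, and $w\in W_0$. Then $T_vT_w$ is a $\Z[k^{\pm1}]$-combination of elements $T_uY^\eta$ with $u\in W_0$ and $\eta\in\lambda-Q'_+$. If $v<\tr(\lambda)$ and $w=1$, then $\eta=\lambda$ does not occur.
\end{lem}
\begin{proof}
We work over $\Z[k^{\pm1}]$. The space $H_0T_v$ is spanned by the $T_u$ with $u\in W_0v$. For $\eta\in Q'$, the element $Y^\eta$ is a product of factors $T_i^{\pm1}$ along any reduced word for $\tr(\eta)$ (see \cite[\S3.2]{M}, \cite{G}). Choose a word ending with one for the shortest element $u$ of $W_0\tr(\eta)$. Then $Y^\eta=h(T_u+\text{lower terms})$ with $h\in H_0^\times$. By induction on the Bruhat order of cosets,
\[
H_0T_v\subset\bigoplus_{W_0\tr(\eta)\le W_0v}H_0Y^\eta,\qquad v\in W_0\ltimes Q'.
\]
If $W_0\tr(\eta)\le W_0\tr(\zeta)$, then $\eta$ lies in the convex hull of $W_0\zeta$ \cite[\S2.7]{M}. Since $T_vT_w$ is a combination of the $T_{vu}$ with $u\in W_0$, the first claim follows. The second holds because $\tr(\lambda)$ is the shortest element of $W_0\tr(\lambda)$.
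\end{proof}

\subsection{Duality and intertwiners}
Let $\mathbb{H}'$ be the algebra of the dual datum. Cherednik's duality theorem (see \cite{C2}, \cite[\S\S3.5, 4.7]{M}) gives an anti-isomorphism $*\colon\mathbb{H}'\to\mathbb{H}$ with
\[
(X^\lambda)^*=Y^{-\lambda},\qquad (Y^\mu)^*=X^{-\mu},\qquad T_i^*=T_i\quad(1\le i\le N).
\]
After localization it sends the affine Weyl group $W_0\ltimes Q$ of the dual datum into $\mathbb{H}\otimes_{K[Y]}K(Y)$. Put $\sigma_w=(w^{-1})^*$ for $w\in W_0$ and $\sigma_\mu=\tr(\mu)^*$ for $\mu\in Q$. Then
\[
f\sigma_w=\sigma_w\,w^{-1}(f),\qquad f(Y)\sigma_\mu=\sigma_\mu f(q^\mu Y),\qquad
\sigma_w\sigma_\mu=\sigma_{w\mu}\sigma_w,
\]
where $(q^\mu Y)^\lambda=q^{\langle\mu,\lambda\rangle}Y^\lambda$. The $\sigma_w$ form a $K(Y)$-basis of $\cH$, triangular with respect to the $T_w$. With $y_i=x_i^*$, and with indices referring to the dual datum, the simple reflections are sent to
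\begin{equation}\label{sigma}
\sigma_i=\bigl(T_i^*(1-y_i)-(k_i-k_i^{-1})\bigr)(k_i^{-1}-k_iy_i)^{-1},\qquad 0\le i\le N.
\end{equation}

\section{The bispectral quantum KZ equations}\label{secbi}

This section is a formal power series version of the construction in \cite{vM}.

\subsection{The quantum affine KZ equations}
Write $z^\gamma=X^\gamma$ for $\gamma\in Q$, and $z_i=z^{\alpha_i}$. Let $\mathcal{M}=\cH[[z_1,\ldots,z_N]][z_1^{-1},\ldots,z_N^{-1}]$. On $K(X)\otimes H_0\otimes K(Y)$, left multiplication by the $\tr(\lambda)$ commutes with right multiplication by $K(Y)$ and by the $\sigma_i$. Expanding at $z=0$ gives commuting actions on $\mathcal{M}$. Products of two series in $\cH[[z]]$ will always be taken with $z$ central.

For $\lambda\in L'$ put $k(\lambda)=\prod_{\alpha\in R_+}k_\alpha^{\langle\lambda,\alpha\rangle/\nu_\alpha}$. Let $C_\lambda(z)=C_\lambda(z;q)$ be $k(\lambda)\tr(\lambda)$, viewed as an element of $K(X)\otimes H$. So $k(\lambda)\tr(\lambda)$ acts on $\mathcal{M}$ by $f(z)\mapsto C_\lambda(z)f(q^{-\lambda}z)$. For dominant $\lambda$, formula \eqref{translation} expresses $C_\lambda\omega^{-1}$ as a product of factors
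\begin{equation}\label{factor}
\frac{T_i-uT_i^{-1}}{1-k_i^{-2}u}=T_i+\frac{(k_i^2-1)u}{k_i^2-u}(k_i-T_i),\qquad u=q_\alpha^{-j}z^\alpha.
\end{equation}
Hence $C_\lambda\in H[[z]]$ and $C_\lambda(0)=Y^\lambda$, first for dominant $\lambda$ and then for all $\lambda$.

\begin{prop}\label{exist}
There is a unique series $\Psi=\Psi(z;q)=\sum_{\gamma\in Q_+}z^\gamma\Psi_\gamma\in\cH[[z]]$ with $\Psi_0=1$ and
\begin{equation}\label{qKZ}
C_\lambda(z)\Psi(q^{-\lambda}z)=\Psi(z)Y^\lambda,\qquad\lambda\in L'.
\end{equation}
The coordinates of $\Psi_\gamma$ in the basis $T_w$ are Laurent polynomials in $k$ over $\Q(q)(Y)$.
\end{prop}
\begin{proof}
The equation expresses
\begin{equation}\label{recursion}
\Psi_\gamma Y^\lambda-q^{-\langle\lambda,\gamma\rangle}Y^\lambda\Psi_\gamma
\end{equation}
as a sum of left $H$-multiples of lower coefficients. The linear map of $\Psi_\gamma$ in \eqref{recursion} has determinant $\prod_w(Y^\lambda-q^{-\langle\lambda,\gamma\rangle}Y^{w\lambda})$, which does not involve $k$. For a regular dominant $\lambda_0$ it is nonzero for all $\gamma\neq0$. So the equation for $\lambda_0$ has a unique solution with $\Psi_0=1$. For any $\lambda$, the series $k(\lambda)\tr(\lambda)\Psi Y^{-\lambda}$ is another such solution, and therefore equals $\Psi$.
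\end{proof}

\subsection{The dual equations}
For $\mu\in Q$ define
\[
g_\mu=g_\mu(Y;q)=\prod_{\alpha\in R_+}\prod_{j=1}^{\langle\mu,\alpha^\vee\rangle}c_\alpha(q_\alpha^jY^{\alpha'})^{-1},
\qquad B_\mu(f)=z^\mu f\sigma_\mu g_\mu^{-1}\quad(f\in\mathcal{M}).
\]
The operator $B_\mu$ commutes with $z$ and is semilinear for $Y\mapsto q^\mu Y$. We have $B_{\mu+\mu'}=B_\mu B_{\mu'}$.

Let $J\subset K(Y)$ be the set of polynomials without constant term, over $\Z[k^{\pm1}]$, in the functions
\[
b_\alpha(q_\alpha^jY^{\alpha'}),\qquad\alpha\in R_+,\ j\geq1.
\]
Let $\mu$ be dominant. Then $J$ is stable under $Y\mapsto q^\mu Y$. Apply $*$ to \eqref{translation} and to Lemma \ref{triangular} for the dual datum. This shows that the coordinates of $B_\mu(T_w)$ are polynomials in $z$ over $\Z[k^{\pm1}]+J$. It also shows that
\begin{equation}\label{Bone}
B_\mu(1)-1\in\sum_{\gamma\in Q_+\setminus\{0\}}\ \sum_{w\in W_0}z^\gamma T_wJ.
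\end{equation}

\begin{prop}\label{dual}
For all $\mu\in Q$ we have $B_\mu(\Psi)=\Psi$, that is, $\Psi\sigma_\mu=z^{-\mu}\Psi g_\mu$.
\end{prop}
\begin{proof}
We may assume that $\mu$ is dominant. Then $B_\mu(\Psi)$ is a power series with constant term $1$. It solves \eqref{qKZ}, because
\[
k(\lambda)\tr(\lambda)\,z^\mu\Psi\sigma_\mu=q^{-\langle\lambda,\mu\rangle}z^\mu\Psi Y^\lambda\sigma_\mu=z^\mu\Psi\sigma_\mu Y^\lambda .\qedhere
\]
\end{proof}

\section{The asymptotically free solution}\label{secsol}

We now use the dual equations to find the poles of $\Psi$, to confine its small divisors to one scalar series, and to show that it terminates at integer multiplicities.

\subsection{Singularities}
A \emph{wall of type} $(\alpha,n)\in R\times\Z$ is an irreducible component of the divisor $q_\alpha^nY^{\alpha'}=1$ in $\operatorname{Spec}K[Y]$. An element of $\mathcal{M}$ is \emph{regular} at a prime divisor if all its coordinates in the basis $z^\gamma T_w$ are.

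\begin{prop}\label{poles}
{\bf(i)} All poles of $\Psi$ lie on walls of type $(\alpha,n)$ with $\alpha\in R_+$ and $n\geq1$.\\
{\bf(ii)} Suppose that $k_\beta^2\notin q_\beta^{\Z}$ for all $\beta$, and let $\fp$ be such a wall. Then $g_{n\alpha}$ has a simple zero at $\fp$, and both
\[
\Psi\sigma_{s_\alpha}\qquad\text{and}\qquad\Psi-z^{n\alpha}\Psi\sigma_{s_\alpha}g_{n\alpha}^{-1}
\]
are regular at $\fp$.
\end{prop}
\begin{proof}
(i) Let $\gamma$ be minimal such that $\Psi_\gamma$ has a pole at a given prime divisor $\fp$. By \eqref{recursion}, its leading Laurent coefficient is a joint eigenvector of the $Y^\lambda$, acting on the left, with eigenvalues $q^{\langle\lambda,\gamma\rangle}Y^\lambda$. So for some $w$ we have $q^{\langle\lambda,\gamma\rangle}Y^{\lambda-w\lambda}=1$ on $\fp$ for all $\lambda$. Here $w\neq1$, as $\gamma\neq0$. Since $\fp$ is a divisor, $1-w$ has rank one, so $w=s_\alpha$ with $\alpha\in R_+$. Taking $\lambda\perp\alpha$ gives $\gamma=n\alpha$ with $n\geq1$. Taking $\langle\lambda,\alpha\rangle=\nu_\alpha$ gives $q_\alpha^nY^{\alpha'}=1$.

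(ii) The zero of $g_{n\alpha}$ comes from the factor $c_\alpha(q_\alpha^nY^{\alpha'})^{-1}$, and the other factors are units at $\fp$. By hypothesis the denominator in \eqref{sigma} vanishes on no wall. Hence right multiplication by $\sigma_i$ takes elements regular at a wall to elements regular at the reflected wall. In particular $\Psi\sigma_{s_\alpha}$ is regular at $\fp$, by (i).

Formula \eqref{sigma} also shows that $\sigma_i$ acts as the identity after restriction to $y_i=1$. Every affine root is conjugate to a simple one. So the reflection $\sigma_{s_\alpha}\sigma_{n\alpha}$ preserves regularity at $\fp$ and acts as the identity after restriction to $\fp$. Apply it to $\Psi\sigma_{s_\alpha}$. By Proposition \ref{dual}, the difference $z^{-n\alpha}\Psi g_{n\alpha}-\Psi\sigma_{s_\alpha}$ vanishes at $\fp$. Now divide by $z^{-n\alpha}g_{n\alpha}$.
\end{proof}

\subsection{A factorization}
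Let $a(z,Y)\in K(Y)[[z]]$ be the coordinate of $\Psi$ at the unit element of the basis $T_w$. Write
\[
\Psi=\Pi\,a,\qquad M_\mu=a(z,Y)/a(z,q^\mu Y).
\]
The series $a$, $\Pi$ and $M_\mu$ have constant term $1$.

\begin{prop}\label{factorization}
Let $\mu\in Q$ be regular dominant. All coordinates of $\Pi-1$ and all coefficients of $M_\mu-1$ belong to $J$.
\end{prop}
\begin{proof}
Write $B_\mu=\sum_\gamma z^\gamma B^{(\gamma)}$ and $M=M_\mu$. Proposition \ref{dual} gives
\[
B_\mu(\Psi\sigma_w)=z^{\mu-w\mu}\Psi g_{w\mu}\sigma_wg_\mu^{-1}.
\]
Hence $B^{(0)}(\sigma_w)=0$ for $w\neq1$, and the image of $B^{(0)}$ is the line $K(Y)\subset\cH$. Let $\pi$ be the projection onto this line along the other $T_w$. Then $\pi(\Pi_\gamma)=0$ for $\gamma\neq0$. The equation $B_\mu(\Pi)=\Pi M$ therefore gives, for $\gamma\neq0$,
\[
\Pi_\gamma=(1-\pi)\sum_{\delta<\gamma}B^{(\gamma-\delta)}(\Pi_\delta)-\sum_{0<\delta<\gamma}\Pi_\delta M_{\gamma-\delta},
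\qquad M_\gamma=\pi\sum_{\delta\le\gamma}B^{(\gamma-\delta)}(\Pi_\delta).
\]
These recursions involve no division. The claim follows by induction from \eqref{Bone}.
\end{proof}

Write $y=(y_1,\ldots,y_N)$, so that $y_i=Y^{-\alpha_i'}$. Let $E_\alpha(x)$ be the power series determined by
\[
E_\alpha(0)=1,\qquad
\frac{E_\alpha(x)}{E_\alpha(q_\alpha^{-1}x)}=\frac{1-q_\alpha^{-1}x}{1-k_\alpha^{-2}q_\alpha^{-1}x}=k_\alpha c_\alpha(q_\alpha/x)^{-1}.
\]
Put $E(z)=\prod_{\alpha\in R_+}E_\alpha(z^\alpha)$ and $E'(y)=\prod_{\alpha\in R_+}E_\alpha(Y^{-\alpha'})$.

\begin{cor}\label{vertex}
The coordinates of $\Psi_\gamma$ are rational functions of $y$, regular at $y=0$ and at $y^{-1}=0$. Moreover $\Psi|_{y=0}=E(z)$.
\end{cor}
\begin{proof}
Elements of $J$ are regular at both points and vanish at $y=0$. So it suffices to consider $a$. By Proposition \ref{poles}(i), the coefficient $a_\gamma$ has an expansion $\sum_\eta a_{\gamma,\eta}Y^\eta$ supported in finitely many translates of $-Q'_+$. By induction and Proposition \ref{factorization}, the difference $a_\gamma(Y)-a_\gamma(q^\mu Y)$ is a power series in $y$ for every regular dominant $\mu$. Given $\eta\neq0$, we can choose $\mu$ with $\langle\mu,\eta\rangle\neq0$. Thus $a_\gamma$ is a power series in $y$. The same argument applies at $y^{-1}=0$.

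Now multiply \eqref{qKZ} on the right by $Y^{-\lambda}$, with $\lambda\in Q'$ dominant, and set $y=0$. By \eqref{translation} and Lemma \ref{triangular}, the series $a^0=a|_{y=0}$ satisfies
\[
a^0(z)=a^0(q^{-\lambda}z)\prod_{\alpha\in R_+}\prod_{j=1}^{\langle\lambda,\alpha\rangle/\nu_\alpha}k_\alpha c_\alpha(q_\alpha^jz^{-\alpha})^{-1}.
\]
The only solution with constant term $1$ is $E$.
\end{proof}

\subsection{Integer multiplicities}
Put $\Theta=\Psi E'(y)\in H_0[[z,y]]$ and let $\Theta'$ be the corresponding series for the dual datum. The map $*$ exchanges the two sets of variables.

\begin{thm}[Duality]\label{selfdual}
We have $(\Theta')^*=\Theta$.
\end{thm}
\begin{proof}
By the definition of $E_\alpha$, Proposition \ref{dual} for the dual datum reads $k(\lambda)X^\lambda\Theta'\sigma_\lambda=\Theta'$ for dominant $\lambda\in Q'$. The operator in this equation has power series coefficients. Applying $*$, we see that $(\Theta')^*$ solves \eqref{qKZ} for these $\lambda$. Its value at $z=0$ is $E'(y)$, by Corollary \ref{vertex}. The series $\Theta$ has the same two properties, and the recursion \eqref{recursion} shows that they determine it.
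\end{proof}

Let $\cB\subset K(Y)$ be the ring generated by $q^{\pm1}$, the $k_\alpha^{\pm1}$ and all $b_\alpha(q_\alpha^jY^{\alpha'})$ with $\alpha\in R$ and $j\in\Z$. By \eqref{lusztig}, the sum $\sum_wT_w\mathcal{O}$ is a ring for every $W_0$-stable ring $\mathcal{O}\supset\cB$. Determinants below refer to left multiplication on $\cH$.

\begin{prop}\label{integer}
Suppose that $k_\alpha^2=q_\alpha^{m_\alpha}$ with $m_\alpha\in\N$.\\
{\bf(i)} $\Psi_\gamma=0$ unless $\gamma\le\sum_{\alpha\in R_+}m_\alpha\alpha$.\\
{\bf(ii)} $\det\Psi=\prod_{\alpha\in R_+}\prod_{j=-m_\alpha}^{m_\alpha-1}(1-q_\alpha^jz^\alpha)^{|W_0|/2}$.\\
{\bf(iii)} The coefficients of $a$ are integral over $\cB$.
\end{prop}
\begin{proof}
(i) First let $k$ be indeterminate. By Proposition \ref{poles}, the poles of $\Psi$ are simple. The residue at a wall of type $(\alpha,n)$ contains the factor
\[
\prod_{j=1}^{2n}(1-k_\alpha^2q_\alpha^{j-n}),
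\]
which vanishes at $k_\alpha^2=q_\alpha^{m_\alpha}$ if $n>m_\alpha$. The other factors remain finite under this specialization. Indeed, $Y^{\beta'}$ is nonconstant on the wall for $\beta\neq\pm\alpha$. The only remaining denominator involving $k$ is $1-k_\alpha^2Y^{-\alpha'}$, from $\sigma_{s_\alpha}$, and it becomes $1-q_\alpha^{m_\alpha+n}\neq0$.

After specialization $E_\alpha(x)=\prod_{j=1}^{m_\alpha}(1-q_\alpha^{-j}x)$, so $\Psi_\gamma E'(y)$ has no poles. By Corollary \ref{vertex} it is a combination of the $T_wY^{-\eta}$ with $0\le\eta\le\sum_{\alpha\in R_+}m_\alpha\alpha'$. Apply this to the dual datum and use Theorem \ref{selfdual}.

(ii) Each $T_i$ has the eigenvalues $k_i$ and $-k_i^{-1}$ on $\cH$ with equal multiplicity, since its trace is zero at $k=1$. So the factor \eqref{factor} has determinant
\[
\det(T_i)\bigl((1-k_i^2u)/(1-k_i^{-2}u)\bigr)^{|W_0|/2}.
\]
The stated product therefore solves the determinant of \eqref{qKZ}, and it has constant term $1$.

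(iii) The series $\det\Pi\in\cB[[z]]$ has constant term $1$. Hence $\prod_ww(a)=\det\Psi/\det\Pi$ has coefficients in $\cB$. Let $v$ be a valuation of $K(Y)$ that is nonnegative on $\cB$. Extend it to polynomials in $z$ by taking the minimum over the coefficients. Each $w(a)$ is a polynomial with constant term $1$, so $v(w(a))\le0$. By Gauss's lemma these numbers have a nonnegative sum. Thus $v(a)=0$ for every such $v$.
\end{proof}

\section{The Frobenius intertwiner}\label{secfrob}

From now on $p$ is an odd prime that divides no $\nu_\alpha$. We define the $p$-adic Hecke algebra and the element $\Lambda$, state the main theorem, and prove it in three steps.

\subsection{The coefficient ring}
Let $S=\Z_p[[q-1]]$, with maximal ideal $\fm=(p,q-1)$, and put $\varepsilon=q^p-1$. Give $\operatorname{Frac}S$ the absolute value $|f|=p^{-\operatorname{ord}_\fm f}$. Then $|q^n-1|=|n|/p$, so $|\varepsilon|=p^{-2}$.

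Let $Y_1,\ldots,Y_N$ be the monomials corresponding to a basis of $L'$. Define $A$ as the $\fm$-adic completion of the polynomial ring
\[
S\bigl[(Y_1-1)/\varepsilon,\ldots,(Y_N-1)/\varepsilon\bigr].
\]
It is a regular noetherian domain whose ideals are closed. It contains $\xi_\lambda=(Y^\lambda-1)/\varepsilon$ for all $\lambda\in L'$. The group $W_0$ and the shifts $Y\mapsto q^{p\mu}Y$ ($\mu\in Q$) act on it.

If $p\nmid j$, then $1-q_\alpha^jY^{\alpha'}$ is $q-1$ times a unit of $A$. The other walls give the elements
\[
d_{\alpha,n}=(q_\alpha^{pn}Y^{\alpha'}-1)/\varepsilon,\qquad\alpha\in R,\ n\in\Z.
\]
Since $\alpha'\notin pL'$, the reduction of $d_{\alpha,n}$ modulo $\fm$ is a polynomial of degree exactly one. So $d_{\alpha,n}$ can replace one of the coordinates of $A$. In particular it is prime, and the local ring $A_{(d_{\alpha,n})}$ dominates the local ring of a wall of type $(\alpha,pn)$, with the same uniformizer. Checking on the $\xi_\lambda$ gives
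\begin{equation}\label{onwall}
f(q^{pn\alpha}Y)\equiv s_\alpha(f)\pmod{d_{\alpha,n}},\qquad f\in A.
\end{equation}

Let $e\in\{1,2\}$ be the number of $W_0$-orbits in $R$. For $\kappa=(\kappa_\alpha)\in\Z_p^e$ we take
\[
k_\alpha=q_\alpha^{p\kappa_\alpha/2}\in1+\varepsilon S.
\]
By \eqref{lusztig} and the case $n=0$ of \eqref{onwall}, the sum $\widehat H=\bigoplus_{w\in W_0}T_wA$ is an algebra. The ring $\cB$ is contained in the localization $A^\circ$ of $A$ obtained by inverting all $d_{\alpha,n}$.

For $p^{-2}\le r<p^{-1}$, let $|\cdot|_r$ be the Gauss norm on $(\operatorname{Frac}S)(Y)$ with $|Y_i-1|_r=r$, and let $\F_r$ be the completion. This norm is $W_0$-invariant, and
\begin{equation}\label{gauss}
|1-q_\alpha^jY^{\alpha'}|_r\geq r,\qquad\alpha\in R,\ j\in\Z.
\end{equation}
For $r=p^{-2}$ the ring $A$ is a closed subring of $\F_r$, and $|\cdot|_r$ is its $\fm$-adic norm.

\subsection{The constant term}
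We use Amice's theorem \cite{A} in the following form. A continuous function from $\Z_p^e$ to a $p$-adic Banach space is locally analytic if and only if its Mahler coefficients $f_j$ ($j\in\N^e$) satisfy $\|f_j\|=O(\rho^{|j|})$ for some $\rho<1$. The next lemma is a version of Morita's construction \cite{Mo}.

\begin{lem}\label{morita}
Let $\varphi$ be a locally analytic function from $\Z_p$ to a commutative $p$-adic Banach algebra, with $\sup\|\varphi-1\|<1$. Then $\Phi(n)=\prod_{0\le i<n}\varphi(i)$ and its inverse extend to locally analytic functions on $\Z_p$.
\end{lem}
\begin{proof}
Up to a prescribed error, $\varphi$ has some period $p^s$. Up to the same error, a product of $p^{s+t}$ consecutive values is the $p^t$-th power of an element $x$ with $\|x-1\|\le\sup\|\varphi-1\|$. These powers tend to $1$ uniformly, so $\Phi$ extends continuously. The Mahler coefficients of $\log\Phi$ are those of $\log\varphi$ shifted by one, so $\log\Phi$ is locally analytic. Near a point $n_0$ we have $\Phi=\Phi(n_0)\exp(\log\Phi-\log\Phi(n_0))$.
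\end{proof}

For $\kappa\in\N^e$ define
\begin{equation}\label{Lambda}
\Lambda=\prod_{\alpha\in R_+}\prod_{i=0}^{\kappa_\alpha-1}
\Bigl(-Y^{-(p-1)\alpha'/2}\prod_{j=1}^{p-1}\frac{1-q_\alpha^{pi+j}Y^{\alpha'}}{1-q_\alpha}\Bigr).
\end{equation}
By Wilson's theorem, Lemma \ref{morita} applies to the expression in brackets in every $\F_r$. In particular $\Lambda$ extends to a continuous function $\Z_p^e\to A^\times$. Koblitz's function is the continuous extension of
\[
\Gamma_{p,q}(n)=(-1)^n\prod_{0<j<n,\ p\nmid j}\frac{1-q^j}{1-q}.
\]
Hence the value of $\Lambda$ at $Y=q^{p\ell}$, for $\ell\in\Z_p\otimes Q$, is \eqref{gamma}.

A tilde will denote the substitution $(z,q)\mapsto(z^p,q^p)$, made with $k$ and $Y$ held fixed. Thus $\wt\Psi=\Psi(z^p;q^p)$ and $\wt g_\mu=g_\mu(Y;q^p)$.

\begin{lem}\label{functional}
For $\mu\in Q$ we have $\Lambda(q^{p\mu}Y)\,g_{p\mu}=\Lambda(Y)\,\wt g_\mu$.
\end{lem}
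\begin{proof}
By continuity we may take $\kappa\in\N^e$. Regard the factor of \eqref{Lambda} indexed by $\alpha$ as a function of $x=Y^{\alpha'}$. Replacing $x$ by $q_\alpha^px$ multiplies it by
\[
k_\alpha^{1-p}\prod_{j=1}^{p-1}\frac{1-k_\alpha^2q_\alpha^jx}{1-q_\alpha^jx}=\prod_{j=1}^{p-1}c_\alpha(q_\alpha^jx).
\]
Iterating $\langle\mu,\alpha^\vee\rangle$ times cancels exactly the factors of $g_{p\mu}$ with $p\nmid j$.
\end{proof}

Put $\Delta=\prod_{\alpha\in R_+}(1-z^\alpha)$ and
\[
U=U(z;\kappa)=\Psi\Lambda\wt\Psi^{-1}.
\]
A priori the coordinates of $U$ in the basis $z^\gamma T_w$ lie in $\operatorname{Frac}A$. Equation \eqref{frob} follows from \eqref{qKZ}, because $\Lambda$ commutes with the $Y^\lambda$.

\begin{thm}\label{main}
Let $\kappa\in\Z_p^e$.\\
{\bf(i)} The solution $U$ of \eqref{frob} and its inverse belong to $\widehat H[[z]]$, and $U(0)=\Lambda$.\\
{\bf(ii)} There are positive integers $C_1,C_2$, depending only on $p$ and the root datum, with the following property. For every $n\geq1$, the series $\Delta^{C_1n}U^{\pm1}$ are congruent modulo $\fm^n$ to polynomials in $z$ of degree at most $C_2n$.\\
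{\bf(iii)} If no $\kappa_\alpha$ is an integer, every solution of \eqref{frob} in $\widehat H[[z]]$ has the form $Uf$ with $f\in A^{W_0}$.
\end{thm}

Part (ii) says that the coordinates of $U^{\pm1}$ lie in the Monsky-Washnitzer weak completion of $A[z,\Delta^{-1}]$.

\subsection{Cancellation of poles}
By Proposition \ref{exist} and \eqref{lusztig}, each coordinate of $U^{\pm1}$ is a combination of the $w(\Lambda)^{\pm1}$ whose coefficients are fixed Laurent polynomials in $k$ over $\operatorname{Frac}A$. Consequently:
\begin{equation}\label{continuity}
\parbox{0.8\textwidth}{each coordinate of $U^{\pm1}$, multiplied by a suitable nonzero element of $A$ independent of $\kappa$, is a continuous function $\Z_p^e\to A$.}
\end{equation}

\begin{prop}\label{cancel}
For every $\kappa\in\Z_p^e$, the series $U^{\pm1}$ are regular at all $d_{\alpha,n}$. For $\kappa\in\N^e$ they belong to $\widehat H[[z]]$.
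\end{prop}
\begin{proof}
Ideals of $A$ are closed. By \eqref{continuity}, it suffices to prove the first assertion when no $\kappa_\alpha$ is an integer. Then Proposition \ref{poles}(ii) applies to both $\Psi$ and $\wt\Psi$.

The series regular at all the $d_{\alpha,0}$ form an algebra, by \eqref{lusztig} and \eqref{onwall}. It contains $\Psi^{\pm1}$, $\wt\Psi^{\pm1}$ and $\Lambda^{\pm1}$. This settles $n=0$.

Since $d_{\alpha,n}$ and $d_{-\alpha,-n}$ are associates, we may now assume $n\geq1$ and $\alpha\in R$. Let $\mathcal{O}=A_{(d_{\alpha,n})}$. For $w\in W_0$ put $\beta=w\alpha$ and
\[
v_w=\begin{cases}
\Psi\sigma_w,&\beta\notin R_+,\\
\bigl(\Psi-z^{pn\beta}\Psi\sigma_{s_\beta}g_{pn\beta}^{-1}\bigr)\sigma_w,&\beta\in R_+.
\end{cases}
\]
Define $\wt v_w$ in the same way, with $\wt\Psi$ and $\wt g_{n\beta}$ in place of $\Psi$ and $g_{pn\beta}$, and with the same power of $z$. By Proposition \ref{poles}, all these series are regular at $d_{\alpha,n}$. Their constant terms $\sigma_w$ form an $\mathcal{O}$-basis of $\sum_wT_w\mathcal{O}$, since the $c_\beta(Y^{\pm\beta'})$ are units of $\mathcal{O}$. Hence both families are bases of $\sum_wT_w\mathcal{O}[[z]]$ over $\mathcal{O}[[z]]$.

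We use $U\wt\Psi=\Psi\Lambda$. If $\beta\notin R_+$, it gives $U\wt v_w=v_w\,w^{-1}(\Lambda)$. If $\beta\in R_+$, it gives
\begin{equation}\label{offdiagonal}
U\wt v_w=v_w\,w^{-1}(\Lambda)+z^{pn\beta}v_{s_\beta w}\,
w^{-1}\bigl(\Lambda g_{pn\beta}^{-1}-s_\beta(\Lambda)\wt g_{n\beta}^{-1}\bigr).
\end{equation}
By Lemma \ref{functional}, the last bracket equals
\[
\bigl(\Lambda(q^{pn\beta}Y)-s_\beta(\Lambda)\bigr)\wt g_{n\beta}^{-1}.
\]
This is regular at $d_{\beta,n}$ by \eqref{onwall}. So the matrix of $U$ in our two bases has entries in $\mathcal{O}[[z]]$, and it is triangular with units on the diagonal. This proves the first assertion.

Let $\kappa\in\N^e$. Proposition \ref{integer} applies to $\Psi$ with $m=p\kappa$ and to $\wt\Psi$ with $m=\kappa$. Since $A^\circ$ is integrally closed, Propositions \ref{factorization} and \ref{integer}(iii) show that the coordinates of $U^{\pm1}$ lie in $A^\circ$. They have no poles at the primes $d_{\alpha,n}$, so they lie in $A$.
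\end{proof}

\subsection{Dependence on the multiplicities}
Fix $r=p^{-3/2}$ and a complete algebraically closed extension $\Omega$ of $\F_r$. In the next lemma $k$ varies in the polydisc $|k_\alpha-1|\le|\varepsilon|$ of $\Omega^e$. Write
\[
\log(a/E)=\sum_\gamma f_\gamma(Y)z^\gamma.
\]
Each $f_\gamma$ is a Laurent polynomial in $k$.

\begin{lem}\label{logbound}
The values $f_\gamma(Y)\in\Omega$ are bounded uniformly in $\gamma$ and $k$. The same holds for the coefficients of $\log(\wt a/\wt E)$.
\end{lem}
\begin{proof}
Fix a regular dominant $\mu\in Q$, put $\tau=q^p$, and let $f(x)=f_\gamma(x^\mu Y)\in\Omega(x)$. We must bound $f(1)$. By Corollary \ref{vertex}, $f$ is regular at $0$ and vanishes at $\infty$. The difference $F(x)=f(x)-f(\tau x)$ is a coefficient of $\log M_{p\mu}$, evaluated at $x^\mu Y$.

Choose $r'$ in the value group with $|\varepsilon|<r'<r$. For $s\in\{r',r\}$ let
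\[
Z(s)=\bigl\{x\in\Omega:\ |1-q_\alpha^jY^{\alpha'}x^{\langle\mu,\alpha'\rangle}|<s\ \text{ for some }\alpha\in R_+,\ j\in\Z\bigr\}.
\]
Only $j$ modulo $p$ matters. For $|c|=1$, the set $\{|1-cx^h|<s\}$ is a union of open discs around the roots of $cx^h=1$. Their common radius is at least $s$ and increases strictly with $s$. Also $1\notin Z(r)$, by \eqref{gauss}. Hence $Z(r')$ is a finite disjoint union of open discs $D_i$, whose centres $\zeta_i$ and radii $\rho_i$ satisfy
\[
|\zeta_i|=1,\qquad|\varepsilon|<\rho_i<|1-\zeta_i|.
\]
These discs do not depend on $\gamma$ or $k$. Each is stable under $x\mapsto\tau x$, and together they contain all poles of $f$.

Outside $Z(r')$, every element of $J$ has absolute value at most $|\varepsilon|/r'<1$ at $x^\mu Y$. By Proposition \ref{factorization}, we have there
\[
|F(x)|\le C_0:=\max_{n\geq1}\,(|\varepsilon|/r')^n/|n|.
\]
Let $f^{(i)}$ be the sum of the principal parts of $f$ in $D_i$, so that $f=\sum_if^{(i)}$. The corresponding part of $F$ is $f^{(i)}(x)-f^{(i)}(\tau x)$. By the $p$-adic Mittag-Leffler theorem \cite[Chapter 6]{R}, the supremum of $|F|$ outside $Z(r')$ is the maximum of the suprema of these parts outside the respective discs. So the $i$-th part is bounded by $C_0$ outside $D_i$.

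The functions
\[
\phi_n(x)=\prod_{j=0}^{n-1}(1-\tau^jx/\zeta_i)^{-1},\qquad n\geq1,
\]
differ from $(1-x/\zeta_i)^{-n}$ outside $D_i$ by a relative error of at most $|\varepsilon|/\rho_i<1$. They therefore form an orthogonal basis of the analytic functions outside $D_i$ that vanish at $\infty$, with norms $\rho_i^{-n}$. They satisfy
\[
\phi_n(x)-\phi_n(\tau x)=(1-\tau^n)(x/\zeta_i)\phi_{n+1}(x).
\]
Write $f^{(i)}=\sum_nt_n\phi_n$. Since $|x|=1$ on the boundary of $D_i$, we get $|t_n(1-\tau^n)|\le C_0\rho_i^{n+1}$. Finally $|1-\tau^n|\geq|\varepsilon|/n$, so
\[
|f^{(i)}(1)|\le\frac{C_0}{|\varepsilon|}\,\max_{n\geq1}\ n\Bigl(\frac{\rho_i}{|1-\zeta_i|}\Bigr)^n.
\]
This bound does not depend on $\gamma$ or $k$. For $\wt a$, use $\wt M_\mu$ in place of $M_{p\mu}$, with the same discs.
\end{proof}

Let $\mathcal{E}$ be the Banach algebra of power series in $z$ with bounded coefficients in $\F_r$, with the supremum norm.

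\begin{prop}\label{analytic}
The coordinates of $U^{\pm1}$ in the basis $T_w$, as functions of $\kappa\in\N^e$, extend to locally analytic functions $\Z_p^e\to\mathcal{E}$.
\end{prop}
\begin{proof}
Consider a series whose coefficients are Laurent polynomials in $k$, uniformly bounded on $|k_\alpha-1|\le|\varepsilon|$. By the Cauchy estimates it defines a locally analytic function of $\kappa$ with values in $\mathcal{E}$. By \eqref{gauss} and Proposition \ref{factorization}, this applies to the coordinates of $\Pi^{\pm1}$ and $\wt\Pi^{\pm1}$. It also applies to the coefficients in \eqref{lusztig} and to the structure constants of $H_0$. So it suffices to treat the four middle factors in
\[
U=\Pi\cdot(a/E)\cdot(E/\wt E)\cdot\Lambda\cdot(\wt a/\wt E)^{-1}\cdot\wt\Pi^{-1},
\]
together with their inverses.

By Lemma \ref{logbound}, the function $f=\log(a/E)$ is locally analytic with values in $\mathcal{E}$. At a point $\kappa_0\in\N^e$, the series $(a/E)^{\pm1}$ have norm $1$, by Proposition \ref{integer}(iii). We have
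\[
(a/E)(\kappa)=(a/E)(\kappa_0)\exp\bigl(f(\kappa)-f(\kappa_0)\bigr).
\]
The exponential is analytic on a ball around $\kappa_0$ whose radius does not depend on $\kappa_0$. These balls cover $\Z_p^e$, so $(a/E)^{\pm1}$ are locally analytic. The same argument applies to $\wt a/\wt E$.

We already applied Lemma \ref{morita} to $\Lambda$. It also applies to
\[
E/\wt E=\prod_{\alpha\in R_+}\prod_{i=0}^{\kappa_\alpha-1}
\frac{\prod_{j=1}^p(1-q_\alpha^{-pi-j}z^\alpha)}{1-q_\alpha^{-pi-p}z^{p\alpha}},
\]
since each fraction is congruent modulo $\fm$ to $(1-z^\alpha)^p/(1-z^{p\alpha})$, and hence to $1$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
We give the argument for $U$; the one for $U^{-1}$ is identical. For $j\in\N^e$, form the Mahler coefficient
\[
u_j=\sum_{0\le i\le j}(-1)^{|j-i|}\binom ji\,U(z;i),
\]
coordinate by coordinate in the basis $z^\gamma T_w$. By Proposition \ref{cancel}, the coordinates of $u_j$ lie in $A$. They are also rational functions of $Y$ with poles only on walls.

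The only walls that meet the polydisc $|Y_i-1|\le r$ are those belonging to the $d_{\alpha,n}$, and there is no pole along these. The maximum principle, Proposition \ref{analytic} and Amice's theorem now give constants $C$ and $\rho<1$ such that
\[
|u|_{p^{-2}}\le|u|_r\le C\rho^{|j|}
\]
for every coordinate $u$ of $u_j$. So there is a constant $C_3$ such that $u_j\equiv0\pmod{\fm^n}$ whenever $n\geq1$ and $|j|>C_3n$.

By \eqref{continuity} and Mahler's theorem,
\[
U(z;\kappa)=\sum_{j\in\N^e}u_j\binom\kappa j,\qquad\kappa\in\Z_p^e.
\]
This proves (i). It also shows that $U(z;\kappa)$ is congruent modulo $\fm^n$ to a $\Z_p$-combination of the $U(z;i)$ with $|i|\le C_3n$.

By Proposition \ref{integer} and Cramer's rule, $\det(\wt\Psi)\,U(z;i)$ is a polynomial in $z$ of degree $O(|i|)$. Its coefficients lie in $A$. The determinant is a product of $O(|i|)$ factors
\[
1-q_\alpha^{pj}z^{p\alpha}=(1-z^\alpha)^p\Bigl(1-\frac{h(z)}{(1-z^\alpha)^p}\Bigr),
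\]
where each $h$ is a polynomial of bounded degree with coefficients in $\fm$. Expand the inverses of the large brackets in geometric series. Modulo $\fm^n$, only terms of total degree less than $n$ in the $h$'s remain. Hence, modulo $\fm^n$, the series $U(z;i)$ is a polynomial of degree $O(|i|+n)$ divided by a power $\Delta^{O(|i|+n)}$. This proves (ii).

For (iii), let $U_1\in\widehat H[[z]]$ solve \eqref{frob}, and put $V=\Psi^{-1}U_1\wt\Psi$. Then $Y^\lambda V(q^{-\lambda}z)=V(z)Y^\lambda$. As in Proposition \ref{exist}, it follows that $V$ is constant. It commutes with the $Y^\lambda$ and equals $U_1(0)\in\widehat H$, so $V=f\Lambda$ with $f\in A$.

Repeat the computation \eqref{offdiagonal} with $f\Lambda$ in place of $\Lambda$. Since $\wt g_{n\beta}^{-1}$ has a pole at $d_{\beta,n}$, regularity of $U_1$ forces $d_{\beta,n}$ to divide $f-s_\beta(f)$, for all $\beta\in R_+$ and $n\geq1$. A nonzero element of $A$ has only finitely many prime divisors. Hence $f$ is $W_0$-invariant, so it is central and $U_1=Uf$.\qed

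\section{Application to the affine KZ connection}\label{secapp}

We specialize Theorem \ref{main}, first to numerical values of $q$ and then to $q=1$.

\subsection{Principal series}
Let $q\in\C_p$ with $|q-1|<1$, and let $\ell\in\Z_p\otimes Q$. The substitution $Y^\lambda\mapsto q^{p\langle\lambda,\ell\rangle}$ defines a continuous map $A\to S$, and hence a map $A\to\C_p$. The module $\widehat H\otimes_A\C_p$ is the corresponding principal series module, with basis $T_w$.

\begin{cor}\label{special}
For all such $q$ and $\ell$ and all $\kappa\in\Z_p^e$, the series $U$ acts on this module by an invertible matrix of analytic functions on
\[
\{z:\ |z_i|\le\rho^{-1}\ (1\le i\le N),\ |\Delta(z)|\geq\rho\}
\]
for some $\rho<1$. The matrix and its inverse have Gauss norm one. The eigenvalues of its constant term are the values of \eqref{gamma} at the points $w\ell$, $w\in W_0$.
\end{cor}
\begin{proof}
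By Theorem \ref{main}(ii) we can write $U^{\pm1}=\sum_{n\geq1}P_n\Delta^{-C_1n}$, where $P_n$ is a polynomial of degree $O(n)$ with coefficients in $\fm^{n-1}\widehat H$. After specialization these coefficients decay exponentially, which gives convergence for $\rho$ close to $1$. The remaining claims follow from Theorem \ref{main}(i) and the triangularity of $\Lambda$.
\end{proof}

\subsection{The limit $q=1$}
Modulo $q-1$ the $T_w$ become the elements of $W_0$, the map $\lambda\mapsto\xi_\lambda$ becomes linear, and \eqref{lusztig} becomes
\[
\xi_\lambda s_i-s_i\xi_{s_i\lambda}=\kappa_{\alpha_i}\langle\lambda,\alpha_i\rangle.
\]
So $\widehat H/(q-1)$ is the $p$-adic completion of the graded Hecke algebra. By \eqref{factor} we have $C_\lambda\equiv1$ modulo $\varepsilon$, and $(C_\lambda-1)/\varepsilon$ reduces at $q=1$ to
\[
G_\lambda(z)=\xi_\lambda+\sum_{\alpha\in R_+}\kappa_\alpha\langle\lambda,\alpha\rangle\frac{z^\alpha}{1-z^\alpha}(s_\alpha-1).
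\]
Put $\partial_\lambda z^\gamma=\langle\lambda,\gamma\rangle z^\gamma$. The \emph{affine KZ connection} $\nabla(\ell,\kappa)$ is given by the operators $\partial_\lambda-G_\lambda$, acting in the module induced from $\xi_\lambda\mapsto\langle\lambda,\ell\rangle$. In the basis $W_0$, its matrices are linear in $(\ell,\kappa)$.

Let $\mathcal{O}^\dagger$ be the weak completion of $\Z_p[z^{\pm1},\Delta^{-1}]$, and let $F$ be its Frobenius lift $z\mapsto z^p$. In this subsection we use the untwisted datum, so $p$ is any odd prime.

\begin{thm}\label{connection}
For all $\ell\in\Z_p\otimes Q$ and $\kappa\in\Z_p^e$, the matrix $U|_{q=1}\in\mathrm{GL}_{|W_0|}(\mathcal{O}^\dagger)$ is a horizontal isomorphism
\[
F^*\nabla(\ell,\kappa)\longrightarrow\nabla(p\ell,p\kappa).
\]
It is regular at $z=0$, with value
\[
\prod_{\alpha\in R_+}\frac{\Gamma_p(p\xi_{\alpha^\vee}+p\kappa_\alpha)}{\Gamma_p(p\xi_{\alpha^\vee})},
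\]
where $\Gamma_p$ is Morita's gamma function.
\end{thm}
\begin{proof}
Subtract $U$ from both sides of \eqref{frob}, divide by $q-1$, and set $q=1$. The result is $\partial_\lambda U=pG_\lambda(z)U-pUG_\lambda(z^p)$, which is horizontality. The other claims follow from Theorem \ref{main} and \eqref{gamma}.
\end{proof}

\begin{rema}
Let $R$ be the coroot system of a simple group $G$, and take all $\kappa_\alpha$ equal. By \cite{BMO}, the connection $\nabla(\ell,\kappa)$ is the equivariant quantum connection of $T^*(G/B)$. Since $\Gamma_p(x)\Gamma_p(-x)=1$ on $p\Z_p$, the constant term is the product of $\Gamma_p(px)$ over $x=-\xi_{\alpha^\vee}$ and $x=\kappa+\xi_{\alpha^\vee}$. Up to sign conventions these are the Chern roots of the tangent bundle. So the constant term is the equivariant analogue of the $p$-adic Gamma class of \cite{BPS}.
\end{rema}

For rational parameters we obtain a Frobenius structure on a single connection.

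\begin{cor}\label{isocrystal}
Let $\ell\in\Z_{(p)}\otimes Q$ and $\kappa\in\Z_{(p)}^e$, with $\ell_\alpha\pm\kappa_\alpha\notin\Z$ for all $\alpha$. Choose $f\geq1$ such that $(p^f-1)\ell\in Q$ and $(p^f-1)\kappa\in2\Z^e$. Then
\[
(F^f)^*\nabla(\ell,\kappa)\simeq\nabla(\ell,\kappa)\qquad\text{over }\mathcal{O}^\dagger[1/p].
\]
\end{cor}
\begin{proof}
Iterating Theorem \ref{connection} identifies the left side with $\nabla(p^f\ell,p^f\kappa)$. It remains to return to $(\ell,\kappa)$ by contiguity, over $\Q[z^{\pm1},\Delta^{-1}]$.

Take \eqref{sigma} with base $q^p$, divide its numerator and denominator by $\varepsilon$, and set $q=1$. The denominator becomes $\pm\ell_\alpha-\kappa_\alpha$ plus an integer, which is nonzero. So the $\sigma_i$ give invertible horizontal maps, and $\nabla(\ell+\mu,\kappa)\simeq\nabla(\ell,\kappa)$ for all $\mu\in Q$.

For $\kappa$ we use two known facts. First, if $\ell_\alpha\neq\pm\kappa_\alpha$ for all $\alpha$, then $\nabla(\ell,\kappa)$ is isomorphic to the Heckman-Opdam hypergeometric system with multiplicity $-\kappa$, twisted by a monomial with exponent $\frac12\sum_{\alpha\in R_+}\kappa_\alpha\alpha$ (see \cite{Ma}, \cite[\S3]{O}). Second, Opdam's shift operators map between the hypergeometric systems whose multiplicities on one orbit of roots are $m$ and $m+1$. Their composites are nonzero constant multiples of $\prod(\ell_\alpha^2-m^2)$, the product being taken over the positive roots of that orbit \cite[Part I, Chapter 3]{HS}.

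Under our hypothesis all these maps are invertible. A shift of $\kappa$ by $2\Z^e$ changes the twisting monomial by a unit $z^\gamma$ with $\gamma\in Q$. Hence $\nabla(p^f\ell,p^f\kappa)\simeq\nabla(\ell,\kappa)$.
\end{proof}

\begin{thebibliography}{BMO}

\bibitem[A]{A} Y. Amice, \emph{Interpolation $p$-adique}, Bull. Soc. Math. France \textbf{92} (1964).

\bibitem[AD]{AD} Y. Andr\'e, L. Di Vizio, \emph{$q$-difference equations and $p$-adic local monodromy}, Ast\'erisque \textbf{296} (2004).

\bibitem[BLP]{BLP} S. Bai, J. H. Lee, D. Pomerleano, \emph{Arithmetic geometry of quantum connections on Calabi-Yau $3$-folds}, arXiv:2601.01654.

\bibitem[BPS]{BPS} S. Bai, D. Pomerleano, P. Seidel, \emph{$p$-adic Gamma classes and overconvergent Frobenius structures for quantum connections}, preprint (2025).

\bibitem[BMO]{BMO} A. Braverman, D. Maulik, A. Okounkov, \emph{Quantum cohomology of the Springer resolution}, Adv. Math. \textbf{227} (2011).

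\bibitem[Ch]{Ch} O. Chalykh, \emph{Macdonald polynomials and algebraic integrability}, Adv. Math. \textbf{166} (2002).

\bibitem[C1]{C1} I. Cherednik, \emph{Quantum Knizhnik-Zamolodchikov equations and affine root systems}, Comm. Math. Phys. \textbf{150} (1992).

\bibitem[C2]{C2} I. Cherednik, \emph{Double affine Hecke algebras}, London Math. Soc. Lecture Note Ser. 319, Cambridge Univ. Press, 2005.

\bibitem[D1]{D1} B. Dwork, \emph{On the Boyarsky principle}, Amer. J. Math. \textbf{105} (1983).

\bibitem[D2]{D2} B. Dwork, \emph{Generalized hypergeometric functions}, Oxford Univ. Press, 1990.

\bibitem[EV]{EV} P. Etingof, A. Varchenko, \emph{Periodic pencils of flat connections and their $p$-curvature}, arXiv:2401.05652.

\bibitem[G]{G} U. G\"ortz, \emph{Alcove walks and nearby cycles on affine flag manifolds}, J. Algebraic Combin. \textbf{26} (2007).

\bibitem[HS]{HS} G. Heckman, H. Schlichtkrull, \emph{Harmonic analysis and special functions on symmetric spaces}, Academic Press, 1994.

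\bibitem[Ke]{Ke} K. S. Kedlaya, \emph{Frobenius structures on hypergeometric equations}, arXiv:1912.13073.

\bibitem[Ko]{Ko} N. Koblitz, \emph{$q$-extension of the $p$-adic gamma function}, Trans. Amer. Math. Soc. \textbf{260} (1980).

\bibitem[KS]{KS} P. Koroteev, A. Smirnov, \emph{On the quantum K-theory of quiver varieties at roots of unity}, arXiv:2412.19383.

\bibitem[KZ]{KZ} P. Koroteev, A. Zeitlin, \emph{qKZ/tRS duality via quantum K-theoretic counts}, Math. Res. Lett. \textbf{28} (2021).

\bibitem[L]{L} J. H. Lee, \emph{Quantum Steenrod operations of symplectic resolutions}, arXiv:2312.02100.

\bibitem[M]{M} I. G. Macdonald, \emph{Affine Hecke algebras and orthogonal polynomials}, Cambridge Tracts in Math. 157, Cambridge Univ. Press, 2003.

\bibitem[Ma]{Ma} A. Matsuo, \emph{Integrable connections related to zonal spherical functions}, Invent. Math. \textbf{110} (1992).

\bibitem[vM]{vM} M. van Meer, \emph{Bispectral quantum Knizhnik-Zamolodchikov equations for arbitrary root systems}, Selecta Math. (N.S.) \textbf{17} (2011).

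\bibitem[MS]{MS} M. van Meer, J. Stokman, \emph{Double affine Hecke algebras and bispectral quantum Knizhnik-Zamolodchikov equations}, Int. Math. Res. Not. (2010), no. 6, 969--1040.

\bibitem[Mo]{Mo} Y. Morita, \emph{A $p$-adic analogue of the $\Gamma$-function}, J. Fac. Sci. Univ. Tokyo Sect. IA Math. \textbf{22} (1975).

\bibitem[O]{O} E. Opdam, \emph{Harmonic analysis for certain representations of graded Hecke algebras}, Acta Math. \textbf{175} (1995).

\bibitem[R]{R} A. Robert, \emph{A course in $p$-adic analysis}, Grad. Texts in Math. 198, Springer, 2000.

\bibitem[Sm]{Sm} A. Smirnov, \emph{Frobenius intertwiners for $q$-difference equations}, arXiv:2406.00206.

\bibitem[St]{St} J. Stokman, \emph{Connection coefficients for basic Harish-Chandra series}, Adv. Math. \textbf{250} (2014).

\end{thebibliography}

\end{document}
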